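\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}

\begin{document}
\begin{frontmatter}

\title{Nonintegrability of the (2+1)-dimensional continuum isotropic
Heisenberg spin system: classification of the first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The continuum isotropic Heisenberg ferromagnet in (2+1) dimensions fails the
Painlev\'e test and is therefore believed to be nonintegrable. We prove that
it is nonintegrable in the sense of Poincar\'e. On the square torus, every
first integral, local or not, which is analytic near a ground state in some
Sobolev space is a function of the energy, the momentum and the total spin.
For smooth integrals the same holds at the level of Taylor series. We also
find all formal first integrals. They have exactly one further generator, and
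this generator loses an unbounded number of derivatives. The results hold in
every space dimension $d\ge2$.
\end{abstract}

\begin{keyword}
Heisenberg ferromagnet; Nonintegrability; First integrals
\PACS{02.30.Ik; 02.30.Jr; 75.10.Hk}
\end{keyword}

\end{frontmatter}

Classical spin fields provide some of the best known examples of soliton
theory, and they are also basic models of magnetism. In (1+1) dimensions the
isotropic ferromagnet ${\bf S}_t={\bf S}\wedge{\bf S}_{xx}$ is equivalent to
the nonlinear Schr\"odinger equation, is solvable by inverse scattering, and
has an infinite sequence of conservation laws \cite{L,T,ZT}. In (2+1)
dimensions integrability can be kept by coupling the spin to an auxiliary
scalar field \cite{I} or by imposing circular symmetry \cite{MY}.

The physical ferromagnet, however, obeys
\begin{equation}
{\bf S}_t={\bf S}\wedge\Delta{\bf S},\qquad {\bf S}^2=1, \label{eq}
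\end{equation}
in $d=2$ or $d=3$ space dimensions. Senthil Kumar, Lakshmanan, Grammaticos and
Ramani \cite{SLGR}, using the Taylor type expansions of \cite{DKLN}, found
logarithmic singular manifolds of Eq.~(\ref{eq}) for $d=2$. They concluded
that the equation should be nonintegrable. Failure of the Painlev\'e test is
evidence for this, but it does not by itself exclude any conserved quantity.

Several other results bear on the question. Conservation laws arising from
point symmetries were derived in \cite{BOE}. Zakharov and Schulman \cite{ZS}
gave conditions for a general wave system to have an additional integral with
a quadratic principal part. Blow-up on the plane \cite{MRR,Pe} rules out
integrals that control high Sobolev norms. For several quantum lattice models
in two or more dimensions, nontrivial \emph{local} conserved quantities have
been excluded \cite{ST,Ch}. To our knowledge, the first integrals of
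Eq.~(\ref{eq}) have not been determined.

In this paper we determine them, with no assumption of locality, of
translation invariance, or on the form of the principal part. We work on
$\TT^d=(\mathbb R/2\pi\ZZ)^d$, $d\ge2$, near a ground state, which we rotate
to ${\bf S}=(0,0,1)$. In the stereographic variable
$\omega=(S_1+iS_2)/(1+S_3)$, Eq.~(\ref{eq}) reads
\begin{equation}
(1+\omega\omega^*)(i\omega_t+\Delta\omega)=2\omega^*(\nabla\omega)^2 .
\label{st}
\end{equation}
Let $\langle\cdot\rangle$ be the mean over $\TT^d$. The $d+4$
\emph{classical integrals} are the total spin, the momentum and the energy,
\begin{gather}
\Sigma^+=\Big\langle\frac{\omega}{1+|\omega|^2}\Big\rangle,\quad
\Sigma^-=\Big\langle\frac{\omega^*}{1+|\omega|^2}\Big\rangle,\quad
\Sigma^0=\Big\langle\frac{|\omega|^2}{1+|\omega|^2}\Big\rangle,\nonumber\\
\Pi=\Big\langle\frac{{\rm Im}(\omega^*\nabla\omega)}{1+|\omega|^2}\Big\rangle,
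\quad
\HH=\Big\langle\frac{|\nabla\omega|^2}{(1+|\omega|^2)^2}\Big\rangle .
\label{cl}
\end{gather}
We denote this list by $\Theta$. A differentiable function $F$ on an open set
of the real Hilbert space $H^s(\TT^d,\CC)$ is a \emph{first integral} if
$dF(\omega)[\omega_t]=0$ for every smooth $\omega$ in that set, with
$\omega_t$ given by (\ref{st}). Smooth data have smooth local solutions
\cite{DW}, so this holds whenever $F$ is constant along smooth solutions.

\begin{thm}\label{main}
Let $d\ge2$ and $s>d/2$. Let $F$ be a first integral defined near $\omega=0$
in $H^s(\TT^d,\CC)$.

(a) If $F$ is real analytic, then $F=\Phi(\Theta)$ near $0$ for a convergent
power series $\Phi$.

(b) If $F$ is $C^\infty$ in the Fr\'echet sense, then its Taylor series at
$0$ equals $\Phi(\Theta)$ for a formal power series $\Phi$.
\end{thm}

As in Poincar\'e's method \cite{Po}, we begin with the lowest order term of
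$F$. The four-magnon resonances allow only one possibility beyond the
classical ones (parts 1--3). This possibility does extend to a formal
integral, so it cannot be excluded at any finite order. We exclude it by
examining all orders together at high frequency (part 4). The proof is
completed in part 5, where we also classify the local conservation laws.

\medskip\noindent{\it 1. Leading order behaviour}

Write $\omega=\sum u_ke^{ik\cdot x}$ and $\omega^*=\sum v_ke^{-ik\cdot x}$,
$k\in\ZZ^d$. We treat $u_k$ and $v_k$ as independent variables and call them
\emph{letters} of index $k$. We put $I_k=u_kv_k$. The \emph{momentum} of $u_k$
is $k$, that of $v_k$ is $-k$, and that of a monomial is the sum over its
letters. A \emph{series} is any infinite linear combination of monomials, with
no condition on the coefficients. The coefficient of the monomial $M$ in the
series $g$ is written $g[M]$.

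Eq.~(\ref{st}) defines a derivation $X=X_1+X_3+\cdots$, where
\begin{equation}
X_1u_k=-i|k|^2u_k,\qquad
X_3u_k=2i\sum_{a+b-c=k}(a\cdot b)\,u_au_bv_c .
\end{equation}
The action on $v_k$ follows by $u\leftrightarrow v$, $i\to-i$. A given
monomial occurs in $Xz$ for at most one letter $z$. Hence each coefficient of
$Xg$ is a finite sum. A \emph{formal integral} is a series $F$ with $XF=0$.

We say that $F$ has \emph{finite order} if there is a number $s$, independent
of $M$, such that
\begin{equation}
|(\partial_z\partial_{z'}F)[M]|\le C_M(1+|k|)^s(1+|k'|)^s \label{fo}
\end{equation}
for every monomial $M$ and all letters $z,z'$, with indices $k,k'$.

The Taylor series of a $C^\infty$ first integral on $H^s$ is a formal
integral, as one sees by expanding $dF(\omega)[\omega_t]=0$ on trigonometric
polynomials. It has finite order, because each derivative at $0$ is a bounded
multilinear form on $H^s$. Theorem~\ref{main}(b) is therefore contained in the
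following result.

\begin{thm}\label{formal}
Let $d\ge2$. There is a formal integral $W$, starting in degree four, with the
following properties.

(a) Every formal integral equals $\Phi(\Theta,W)$ for a unique formal power
series $\Phi$.

(b) $\Phi(\Theta,W)$ has finite order if and only if $\Phi$ does not depend on
$W$.
\end{thm}

Call a monomial \emph{resonant} if $X_1$ annihilates it. Let $f$ be the lowest
homogeneous part of a formal integral $F$, and let $n$ be its degree. Then
$X_1f=0$ and $X_1F_{n+2}+X_3f=0$. Keeping the resonant monomials in the second
equation gives $Zf=0$, where the derivation $Z$ is defined by
\begin{equation}
Zu_k=\frac{\partial Q}{\partial v_k},\qquad
Zv_k=-\frac{\partial Q}{\partial u_k},\qquad
Q=\frac14\sum(a\cdot b)\,u_au_bv_cv_k . \label{Z}
\end{equation}
The sum runs over all $(a,b,c,k)$ with $a+b=c+k$ and
$|a|^2+|b|^2=|c|^2+|k|^2$. On this set $a\cdot b=c\cdot k$, so $u_0$ and $v_0$
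do not occur in $Q$. Clearly $Z$ annihilates $u_0$, $v_0$, $Q$ and
\[
N=\sum_{k\ne0}I_k,\qquad P=\sum kI_k,\qquad E=\sum|k|^2I_k .
\]

\begin{prop}\label{res}
The series $u_0,v_0,N,P_1,\dots,P_d,E,Q$ are algebraically independent. Every
homogeneous series $f$ with $Zf=0$ is a polynomial in them.
\end{prop}

This is proved in parts 2 and 3. The lowest terms of $\Sigma^+$, $\Sigma^-$,
$\Sigma^0-\Sigma^+\Sigma^-$, $\Pi$, $\HH$ are $u_0,v_0,N,P,E$. We now construct
a formal integral with lowest term $-4Q$. It is the analogue of Gustavson's
integral \cite{G}.

In the variable $w=\omega/\sqrt{1+|\omega|^2}$ the equation takes the
canonical form $iw_t=\delta\HH/\delta w^*$, with
\[
\HH=\big\langle|\nabla w|^2-2|w|^2|\nabla w|^2
-{\rm Re}(|w|^2w\,\Delta w^*)\big\rangle+O(w^6).
\]
On resonant monomials the symmetrized quartic coefficient is
$-\frac12|a+b|^2+\frac12(|a|^2+|b|^2)=-a\cdot b$. So the resonant quartic part
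of $\HH$ is $-4Q$.

Call a series \emph{neutral} if each of its monomials has zero momentum and
equally many $u$'s and $v$'s. Poisson brackets of neutral series, and the
substitutions between $w$ and $\omega$, involve only finite sums in each
coefficient and preserve neutrality. Birkhoff's algorithm, which divides
nonresonant coefficients by the nonzero integers $\sum\pm|k|^2$, therefore
applies. It gives a formal canonical transformation $\Psi$, tangent to the
identity, with $\Psi\HH=E+K$, $\{E,K\}=0$ and $K=-4Q+\cdots$. We define
$W=\Psi^{-1}K$, expressed again in terms of $\omega$. Then
\begin{equation}
XW=0,\qquad W=-4Q+\cdots,\qquad W\text{ is neutral}. \label{W}
\end{equation}

Theorem~\ref{formal}(a) now follows from Proposition~\ref{res}. Given a formal
integral, we subtract a polynomial in $\Theta$ and $W$ with the same lowest
term, and repeat. Uniqueness follows from the algebraic independence.

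\medskip\noindent{\it 2. Resonances}

The resonances in (\ref{Z}) are rectangles, as for the cubic Schr\"odinger
equation \cite{CKSTT,PP}. A \emph{corner} is a monomial $u_au_bv_c$ or
$v_av_bu_c$ with $(a-c)\cdot(b-c)=0$. It is \emph{trivial} if $c\in\{a,b\}$.
The series $Zz$ consist of corners. With $k=a+b-c$ and $V=a\cdot b$, a
nontrivial corner $u_au_bv_c$ occurs in $Zu_k$ with coefficient $V$, and
$v_av_bu_c$ occurs in $Zv_k$ with coefficient $-V$. The trivial corners
contribute $\Omega_ku_k$ to $Zu_k$ and $-\Omega_kv_k$ to $Zv_k$, where
\begin{equation}
\Omega_k=k\cdot P-\tfrac12|k|^2I_k . \label{Om}
\end{equation}

A statement holds for \emph{generic} values of some integer parameters if it
holds outside the zero set of a nonzero polynomial. Finitely many such
statements can always be satisfied together. Given $k$, a point $a\in\ZZ^d$
and an antisymmetric integer matrix $J$, put
\begin{equation}
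b=k+J(a-k),\qquad c=a+J(a-k). \label{split}
\end{equation}
Then $u_au_bv_c$ is a corner and $a+b-c=k$. Replacing $u_k$ by $u_au_bv_c$ is
called \emph{splitting} $u_k$.

\begin{lem}\label{gen}
Fix $k\ne0$ and a monomial $M$. For generic $(a,J)$ we have $V\ne0$, and
$a,b,c$ are distinct and avoid any prescribed finite set. Moreover, a corner
which divides $u_au_bv_cM$ and contains one of the three new letters is one of
\[
u_au_bv_c,\qquad u_au_bv_k,\qquad v_cv_ku_a,\qquad v_cv_ku_b,
\]
or is a new letter times some $I_l$ dividing $M$.
\end{lem}

\begin{pf}
Put $\eta=a-k$ and $p=J\eta$. For real parameters, $(\eta,p)$ runs through all
orthogonal pairs with $\eta\ne0$. Since $d\ge2$, each of $a,b,c$ fills an open
set. The first assertions follow, because $V=k\cdot c$.

Each possible corner is a polynomial condition on $(a,J)$, and we must see
which conditions hold identically. Move the origin to $k$, so that $a=\eta$,
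$b=p$, $c=\eta+p$. Let $l,l'$ be indices in $M$. With two new letters the
conditions are
\begin{gather*}
u_au_bv_l:\ |l|^2=l\cdot(\eta+p),\qquad
u_au_lv_c:\ |p|^2=p\cdot l,\qquad
u_bu_lv_c:\ |\eta|^2=\eta\cdot l,\\
v_cv_lu_a:\ p\cdot l=0,\qquad v_cv_lu_b:\ \eta\cdot l=0 .
\end{gather*}
The second and third never hold identically. The others do so only when $l$ is
the new origin $k$. With one new letter, of index $m$, the condition is
\begin{equation}
(l-m)\cdot(l'-m)=0\qquad\text{or}\qquad(m-l')\cdot(l-l')=0 . \label{one}
\end{equation}
Only the second can hold identically in $m$, and only for $l=l'$. \qed
\end{pf}

By (\ref{one}), adding a generic point to a finite set creates no nontrivial
corner. We can therefore choose a set $B$ of $d+3$ nonzero points which
carries no nontrivial corner and for which the vectors $(1,l,|l|^2)$,
$l\in B$, span $\mathbb R^{d+2}$. Call such a set \emph{free}. A monomial in
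the $I_l$, $l\in B$, is called a \emph{$B$-monomial}.

\begin{lem}\label{free}
Let $B$ be free.

(a) $(Zg)[M]=0$ for every series $g$ and every $B$-monomial $M$.

(b) If a polynomial in $N,P,E,Q$ has zero coefficient at every $B$-monomial,
then it is the zero polynomial.
\end{lem}

\begin{pf}
(a) Only trivial corners divide $M$. So in computing $(Zg)[M]$ we may replace
$Z$ by $u_l\mapsto\Omega_lu_l$, $v_l\mapsto-\Omega_lv_l$. This derivation
annihilates monomials in the $I_l$, and it produces none from other monomials.

(b) Set to zero all letters with index outside $B$. Then $N,P,E$ become $d+2$
independent linear forms in the $d+3$ variables $I_l$, and
$Q=\frac12|P|^2-\frac14\sum|l|^2I_l^2$. The gradient of the last sum takes
every value in $\CC^{d+3}$. Hence the Jacobian of $N,P,E,Q$ is not identically
zero. \qed
\end{pf}

Part (b) proves the independence claimed in Proposition~\ref{res}. We also
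need a lattice version of the classical theorem on collision invariants.

\begin{lem}\label{coll}
Let $\nu:\ZZ^d\setminus\{0\}\to\CC$ satisfy $\nu_a+\nu_b=\nu_c+\nu_k$ for every
nondegenerate rectangle with diagonals $ab$, $ck$ and $V\ne0$. Then $\nu_k$ is
a linear combination of $1$, the components of $k$, and $|k|^2$.
\end{lem}

\begin{pf}
Rectangles with sides $e_i,e_j$, or with sides $e_i+e_j,e_i-e_j$, have $V\ne0$
when they are far from the origin. So, outside a cube, the mixed second
differences of $\nu$ vanish, and $\nu_{k+e_i}-2\nu_k+\nu_{k-e_i}$ does not
depend on $i$. The difference of this last quantity in any direction $e_j$
vanishes, as we see by choosing $i\ne j$. The complement of a cube in $\ZZ^d$
is connected, so the quantity is constant outside a larger cube.

After subtracting a multiple of $|k|^2$, all second differences vanish outside
a cube. After subtracting an affine function as well, $\nu$ has finite
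support. A generic splitting (\ref{split}) then gives $\nu_k=0$ for every
$k\ne0$. \qed
\end{pf}

\medskip\noindent{\it 3. Analysis of the resonance conditions}

We prove the second assertion of Proposition~\ref{res} by induction on the
degree $n$ of $f$. The case $n=0$ is trivial. By expanding in powers of $u_0$
and $v_0$, we may assume that $f$ does not contain these two letters.

For series depending on integer parameters, we write $g\doteq g'$ if, for each
fixed monomial $M$, the equality $g[M]=g'[M]$ holds generically. This relation
is preserved by $Z$ and by multiplication by a fixed series.

For a product $\Gamma$ of distinct letters, let $\partial_\Gamma$ be the
product of the corresponding partial derivatives. Applying it to $Zf=0$ gives
\begin{equation}
Z\partial_\Gamma f+\sum_{1\ne\Gamma'|\Gamma}\ \sum_z
(\partial_{\Gamma'}Zz)\,\partial_z\partial_{\Gamma/\Gamma'}f=0 . \label{leib}
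\end{equation}
At a monomial $M$, the double sum receives contributions only from corners
which divide $\Gamma M$ and contain a letter of $\Gamma$.

We choose $\Gamma$ by repeated splitting. A \emph{chain} has parameters
$k_0,k_1,\dots$ and $J_1,J_2,\dots$, from which we form
\begin{gather*}
b_i=k_{i-1}+J_i(k_i-k_{i-1}),\qquad c_i=k_i+J_i(k_i-k_{i-1}),\qquad
V_i=k_i\cdot b_i,\\
\Gamma_{r,m}=u_{k_m}\prod_{i=r+1}^m u_{b_i}v_{c_i},\qquad
C_{r,m}=v_{k_r}\Gamma_{r,m}.
\end{gather*}
Thus $\Gamma_{r,m}$ arises from $\Gamma_{r,m-1}$ by splitting $u_{k_{m-1}}$.
Its momentum is $k_r$, and that of $C_{r,m}$ is zero.

Fix $M$ and apply Lemma~\ref{gen} at each step. For a generic chain with
$j\ge1$, the nontrivial corners that contribute to (\ref{leib}) with
$\Gamma=C_{0,j}$ are the two at the ends,
\begin{equation}
u_{k_j}u_{b_j}v_{c_j}\quad\text{and}\quad v_{k_0}v_{c_1}u_{b_1}, \label{ends}
\end{equation}
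and, when $j=1$, also $u_{k_1}u_{b_1}v_{k_0}$ and $v_{k_0}v_{c_1}u_{k_1}$. The
same list holds for $\Gamma=\Gamma_{0,j}$ with $k_0\ne0$ held fixed, except
that the letter $v_{k_0}$ must then come from $M$. In both cases, by
(\ref{Om}), the trivial corners contribute $(m\cdot P)\partial_\Gamma f$, where
$m$ is the momentum of $\Gamma$. Sliding a chain from one end to the other, as
we do next, resembles Shiraishi's shift argument for quantum spin chains
\cite{Sh}.

\medskip\noindent{\it (a) Closed chains:}

Put $\tau_{r,m}=\partial_{C_{r,m}}f/(V_{r+1}\cdots V_m)$ and
$\tau(k)=\partial_{u_k}\partial_{v_k}f$. Eq.~(\ref{leib}) gives
\begin{align}
Z\tau_{0,1}+\tau(k_0)+\tau(c_1)-\tau(k_1)-\tau(b_1)&\doteq0, \label{A}\\
Z\tau_{0,j}+\tau_{0,j-1}-\tau_{1,j}&\doteq0\qquad(j\ge2). \label{B}
\end{align}
Suppose that $j\ge1$ and $\tau_{0,j+1}\doteq0$. Then (\ref{B}) gives
$\tau_{0,j}\doteq\tau_{1,j+1}$, and by iteration
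$\tau_{0,j}\doteq\tau_{j+1,2j+1}$. The two sides depend on disjoint sets of
parameters. Hence
\[
\tau_{0,j}\doteq\psi_j
\]
for a series $\psi_j$ of degree $n-2j-2$ that does not depend on the chain.

We claim that $Z\psi_j=0$. For $j\ge2$, take a chain whose parameters are
periodic with period $j+1$. The parameters of each $C_{r,r+j}$ are still
independent, so (\ref{B}) applies to each of them generically. Summing over a
period gives $(j+1)Z\psi_j=0$. For $j=1$, add (\ref{A}) to the same relation
with $(k_0,k_1,J_1)$ replaced by $(k_1,k_0,-J_1)$. This replacement exchanges
$b_1$ and $c_1$, so the sum is $2Z\psi_1=0$. By the induction hypothesis,
$\psi_j$ is a polynomial in $N,P,E,Q$.

\medskip\noindent{\it (b) Chains with a branch:}

We show next that $\psi_j=0$ when $j\ge2$. Take a chain $k_0,\dots,k_{2j-1}$
and split its middle letter $u_{b_j}$ with new parameters and coefficient
$V'$. For $r<j\le m$, let $C'_{r,m}$ be $C_{r,m}$ with this letter split, and
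put
\[
\sigma_{r,m}=\partial_{C'_{r,m}}f/(V'V_{r+1}\cdots V_m).
\]
Let $0\le r\le j-1$. By Lemma~\ref{gen}, the nontrivial corners for
$C'_{r,r+j}$ are the new one and the two end corners (\ref{ends}). However, an
end corner is missing if it contained $u_{b_j}$. Therefore
\[
Z\sigma_{r,r+j}+\tau_{r,r+j}+\sigma_{r,r+j-1}-\sigma_{r+1,r+j}\doteq0,
\]
where the third term is absent for $r=0$ and the fourth is absent for $r=j-1$.
These two terms cancel in the sum over $r$, which leaves
\[
j\psi_j\doteq-Z\sum_{r=0}^{j-1}\sigma_{r,r+j}.
\]
By Lemma~\ref{free}(a), $\psi_j$ vanishes at all $B$-monomials. By
Lemma~\ref{free}(b), $\psi_j=0$.

For large $j$ we have $\tau_{0,j}=0$, since $f$ has degree $n$. Descending in
$j$, we conclude that
\begin{equation}
\tau_{0,j}\doteq0\quad(j\ge2),\qquad\tau_{0,1}\doteq\psi, \label{closed}
\end{equation}
where $\psi=\psi_1$ is a polynomial in $N,P,E,Q$.

\medskip\noindent{\it (c) Open chains:}

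Now fix $k_0=k\ne0$ and put
$\gamma_j=\partial_{\Gamma_{0,j}}f/(V_1\cdots V_j)$, so that
$\gamma_0=\partial_{u_k}f$. Eq.~(\ref{leib}) gives
\begin{align}
(Z+k\cdot P)\gamma_1+\gamma_0+v_k[\tau(c_1)-\tau(k_1)-\tau(b_1)]&\doteq0,
\label{C}\\
(Z+k\cdot P)\gamma_j+\gamma_{j-1}-v_k\tau_{1,j}&\doteq0\qquad(j\ge2).
\label{D}
\end{align}
Again $\gamma_j=0$ for large $j$. Descending in (\ref{D}) and using
(\ref{closed}), we find $\gamma_j\doteq0$ for $j\ge2$, and then
$\gamma_1\doteq v_k\psi$. Insert this in (\ref{C}) and use
$Zv_k=-\partial_{u_k}Q$. It follows that
\begin{equation}
\tau(k_1)+\tau(b_1)-\tau(c_1)-(k\cdot P)\psi\doteq\nu_k \label{nu}
\end{equation}
for a series $\nu_k$ of degree $n-2$ independent of $(k_1,J_1)$, and that
\begin{equation}
\partial_{u_k}f=\nu_kv_k+\psi\,\partial_{u_k}Q . \label{du}
\end{equation}

The exchange $u\leftrightarrow v$ turns $Z$ into $-Z$ and fixes $P$ and $Q$.
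It turns $C_{0,1}$ into the same monomial for the parameters
$(k_1,k_0,-J_1)$, which has the same $V_1$. So, when $f$ is replaced by its
image, $\tau(k)$, $\psi$ and $\nu_k$ are replaced by their images. Hence also
\begin{equation}
\partial_{v_k}f=\nu_ku_k+\psi\,\partial_{v_k}Q . \label{dv}
\end{equation}

\medskip\noindent{\it (d) Determination of $f$:}

Let $T=\sum_ll\,(u_l\partial_{u_l}-v_l\partial_{v_l})$. Eqs.~(\ref{du}) and
(\ref{dv}) give $Tf=\psi\,TQ=0$. For $\Gamma=I_m$ with $m$ generic, only
trivial corners contribute to (\ref{leib}), and we obtain
$Z\tau(m)+m\cdot Tf\doteq0$. Thus $Z\tau(m)\doteq0$, and (\ref{nu}) gives
$Z\nu_k=0$. By the induction hypothesis,
\[
\nu_k=\sum_\mu\nu_{k\mu}\theta_\mu,
\]
where the $\theta_\mu$ are the finitely many monomials in $N,P,E,Q$ of degree
$n-2$ in the letters. Euler's identity and (\ref{du}), (\ref{dv}) now give
\begin{equation}
nf=2\sum_\mu\theta_\mu D_\mu+4\psi Q,\qquad
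D_\mu=\sum_{k\ne0}\nu_{k\mu}I_k . \label{euler}
\end{equation}
In particular $\sum_\mu\theta_\mu ZD_\mu=0$.

The series $ZD_\mu$ contains only monomials $R=u_au_bv_cv_k$ of nondegenerate
rectangles, and
\[
(ZD_\mu)[R]=V(\nu_{c\mu}+\nu_{k\mu}-\nu_{a\mu}-\nu_{b\mu}).
\]
Given $R$, choose a free set $B$ by adding generic points to its four
vertices. If $M$ is a $B$-monomial, then $R$ is the only nondegenerate
rectangle monomial dividing $RM$. So
$\sum_\mu\theta_\mu[M]\,(ZD_\mu)[R]=0$ for all such $M$, and
Lemma~\ref{free}(b) gives $(ZD_\mu)[R]=0$ for every $\mu$. By
Lemma~\ref{coll}, each $D_\mu$ is a linear combination of $N,P,E$.
Eq.~(\ref{euler}) then completes the proof of Proposition~\ref{res} and of
Theorem~\ref{formal}(a).

\medskip\noindent{\it 4. Analysis of the formal integral $W$ at high frequency}

\begin{prop}\label{loss}
$W$ does not have finite order.
\end{prop}

To prove this we study the second derivatives of $W$ along an exact complex
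solution. Its Fourier spectrum is one-sided, which makes the linearized
problem triangular, as for Gasymov's potentials \cite{Ga}. Only the first two
coordinates are used, so we write indices as pairs. Let
\begin{equation}
\omega=\frac{\alpha e^{i(x_1+x_2)}}{1-2\xi},\qquad
\omega^*=\frac{\beta e^{-ix_2}}{1-\xi},\qquad
\xi=\alpha\beta e^{ix_1}, \label{sol}
\end{equation}
with $\dot\alpha=-2i\alpha$ and $\dot\beta=i\beta$. This pair solves
(\ref{st}) and its conjugate, with $\omega$ and $\omega^*$ independent.
Indeed, both sides of these two equations equal, respectively,
\[
-\frac{4\xi(1-2\xi+2\xi^2)\,\omega}{(1-2\xi)^3(1-\xi)}
\qquad\text{and}\qquad
-\frac{2\xi(1-2\xi+2\xi^2)\,\omega^*}{(1-2\xi)(1-\xi)^3}.
\]
The nonzero letters of (\ref{sol}) are $u_{(1+r,1)}=2^r\alpha^{r+1}\beta^r$
and $v_{(-r,1)}=\alpha^r\beta^{r+1}$, $r\ge0$. Substituting them in a series
$g$ gives a formal power series $\hat g$ in $\alpha,\beta$, and
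$\widehat{Xg}=\mathcal D\hat g$ with
$\mathcal D=-2i\alpha\partial_\alpha+i\beta\partial_\beta$.

Differentiate $XW=0$ with respect to two letters $z,z'$ and substitute. With
subscripts on $W$ denoting derivatives,
\begin{equation}
\mathcal D\hat W_{zz'}+\sum_y\Big(\widehat{\partial_zXy}\;\hat W_{yz'}
+\widehat{\partial_{z'}Xy}\;\hat W_{zy}
+\widehat{\partial_z\partial_{z'}Xy}\;\hat W_y\Big)=0 . \label{hess}
\end{equation}
We let an integer $q$ tend to $\pm\infty$ and consider two cases, with $j,j'$
fixed.

\smallskip
\noindent{\it Case (1):} $z=u_{(j,q)}$, $z'=v_{(j',q)}$.

\noindent{\it Case (2):} $z=u_{(j,q)}$, $z'=u_{(j',2-q)}$, or the same with
$v$ in place of $u$.
\smallskip

In either case, the coefficient in $\hat W_{zz'}$ of a monomial of degree $2n$
in $\alpha,\beta$ is a function of $q$. We call it an \emph{entry of level
$n$}. Entries of level $0$ vanish by (\ref{W}). In Case (1), neutrality gives
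\[
\hat W_{zz'}=h_n(j)\,(\alpha\beta)^n,\qquad n=j'-j,
\]
with $h_n=0$ for $n\le0$. From the quartic term of $W$,
\begin{equation}
h_1(0)=-4\,(0,q)\cdot(1,1)=-4q . \label{h1}
\end{equation}

The sizes of the terms in (\ref{hess}) can be read off from (\ref{st}). We say
that a letter is in row $q$ if the second component of its index is $q$.

\begin{itemize}
\item Let $z$ be in row $q$. The nonlinear part of $\widehat{\partial_zXy}$
has order at least two in $\alpha,\beta$. It is nonzero only if $y$ is of the
same kind ($u$ or $v$) in row $q$, or of the opposite kind in row $2-q$. Its
coefficients are $O(q)$ in the first situation and $O(1)$ in the second.
\item For $y$ of the same kind as $z$, the terms of order two are
$4i(q+j)\alpha\beta$ for $z=u_{(j,q)}$, $y=u_{(j+1,q)}$, and
$-4iq\alpha\beta$ for $z=v_{(j,q)}$, $y=v_{(j-1,q)}$.
\item In the last term of (\ref{hess}), $y$ is in row $1$, so $\hat W_y$ does
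not depend on $q$. This term contributes only at levels $n\ge2$. It is
$O(q^2)$ in Case (2). It is $O(q)$ in Case (1), because each nonlinear term
differentiates only one of the two fields $\omega,\omega^*$.
\end{itemize}
Each coefficient of (\ref{hess}) is thus a relation among finitely many
entries, taken at $q$ or at $2-q$.

Suppose now that $W$ satisfies (\ref{fo}) with a positive integer $s$. Then
\emph{every} entry is $O(|q|^{2s})$. For an integer $\lambda$, consider the
statement
\begin{center}
$({\rm H}_\lambda)$: for all $n$, every entry of level $n$ is
$O(|q|^{n+\lambda})$.
\end{center}
It holds for $\lambda=2s$. We show that $({\rm H}_\lambda)$ implies
$({\rm H}_{\lambda-1})$ whenever $\lambda\ge0$.

In Case (2), the term $\mathcal D$ and the linear part of $X$ multiply an
entry of level $n\ge1$ by $\mp2iq^2+O(q)$. The remaining terms of
(\ref{hess}) are $O(|q|^{n+\lambda})+O(q^2)$. So the entry is
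$O(|q|^{n+\lambda-1})$.

In Case (1), the $q^2$ terms cancel, and the corresponding factor is
$-in-ij^2+i(j+n)^2=in(2j+n-1)$. Therefore, for $n\ge1$,
\begin{equation}
n(2j+n-1)\,h_n(j)+4q\,[h_{n-1}(j+1)-h_{n-1}(j)]=O(|q|^{n+\lambda-1}).
\label{rec}
\end{equation}
The error consists of entries of level at most $n-1$ with bounded factors,
entries of level at most $n-2$ with factors $O(q)$, and, for $n\ge2$, a term
$O(q)$.

Let $\kappa_n(j)$ be the class of $q^{-n}h_n(j)$ in the vector space of
functions of $q$ modulo those that are $O(|q|^{\lambda-1})$. Then (\ref{rec})
becomes the exact relation
\begin{equation}
4[\kappa_{n-1}(j+1)-\kappa_{n-1}(j)]=-n(2j+n-1)\,\kappa_n(j). \label{kap}
\end{equation}
Moreover $\kappa_0=0$, and $\kappa_n=0$ for $n>2s$ because the entries are
$O(|q|^{2s})$. If the $\kappa_n$ are not all zero, let $n_0$ be the largest
index with $\kappa_{n_0}\ne0$. By (\ref{kap}) with $n=n_0+1$, $\kappa_{n_0}$ is
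a nonzero constant. By (\ref{kap}) again, each step from $\kappa_n$ to
$\kappa_{n-1}$ gives a polynomial in $j$ whose degree is larger by exactly
two. So $\kappa_0$ has degree $2n_0$, which contradicts $\kappa_0=0$. Hence all
$\kappa_n$ vanish, and $({\rm H}_{\lambda-1})$ holds.

After finitely many steps we reach $({\rm H}_{-1})$, which says that $h_1(0)$
is bounded. This contradicts (\ref{h1}) and proves Proposition~\ref{loss}.

We can now prove Theorem~\ref{formal}(b). Let $F=\Phi(\Theta,W)$, and let
$\phi=(\partial\Phi/\partial W)(\Theta,W)$. By the chain rule,
$\partial_z\partial_{z'}F-\phi\,\partial_z\partial_{z'}W$ is a sum of two kinds
of terms, each multiplied by a fixed series. Terms of the first kind are second
derivatives of the classical integrals, and these satisfy (\ref{fo}) with
$s=1$. Terms of the second kind are products of two first derivatives of the
generators. All generators have zero momentum, so at a given $M$ these products
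vanish for all but finitely many pairs $z,z'$. Hence $F$ has finite order if
$\Phi$ does not depend on $W$.

Conversely, let $F$ have finite order and let $\Phi$ depend on $W$. Then
$\phi\ne0$ by part (a), and the coefficients of
$\phi\,\partial_z\partial_{z'}W$ satisfy bounds of the form (\ref{fo}) with one
exponent $s\ge1$. Given $M$, set to zero all letters outside a finite set that
contains those of $M$ and for which $\phi$ remains nonzero. Multiplication by
the lowest homogeneous part of $\phi$ is then an injective map between finite
dimensional spaces in each degree. By induction on the degree,
$(\partial_z\partial_{z'}W)[M]$ is a finite linear combination of coefficients
of $\phi\,\partial_z\partial_{z'}W$, with weights independent of $z,z'$. So $W$
has finite order, contrary to Proposition~\ref{loss}. This proves
Theorem~\ref{formal}, and with it Theorem~\ref{main}(b).

\medskip\noindent{\it 5. Analytic integrals and local conservation laws}

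Let $F$ be an analytic first integral. Its Taylor series is $\Phi(\Theta)$, and
it remains to show that $\Phi$ converges. Choose $d+2$ nonzero points $l$ for
which the vectors $(1,l,|l|^2)$ are independent. Keep $u_0$ and $v_0$, put
$u_l=v_l=\zeta_l$ at these points, and set all other letters to zero. Then
$\Theta$ becomes a holomorphic germ $\pi:(\CC^{d+4},0)\to(\CC^{d+4},0)$. The
lowest terms of its components are
\[
u_0,\qquad v_0,\qquad u_0v_0+\sum\zeta_l^2,\qquad\sum l\,\zeta_l^2,\qquad
\sum|l|^2\zeta_l^2 .
\]
They vanish together only at the origin, so $\pi$ has an isolated zero.

For such a germ, a standard consequence of the preparation theorem
\cite{dJP} is the following. The convergent series on the source form a finite
free module over the convergent series in $\pi$. This module has a basis
containing $1$, and the same basis serves for the corresponding rings of formal
series. We expand the restriction of $F$ in this basis and compare with the
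formal identity $F=\Phi(\pi)\cdot1$. It follows that $\Phi$ converges.

Now $F$ and $\Phi(\Theta)$ are both analytic near $0$ in $H^s$. Their Taylor
coefficients agree on trigonometric polynomials, which are dense. So the two
functions coincide near $0$, and Theorem~\ref{main}(a) is proved.

The next consequence does not depend on the boundary conditions. By a
\emph{density} we mean a function of $\omega$, $\omega^*$ and finitely many of
their space derivatives, analytic near zero, with no explicit dependence on
$x$ or $t$. It is \emph{conserved} if, by virtue of (\ref{st}), its time
derivative is the divergence of a vector of densities.

\begin{cor}
For $d\ge2$, every conserved density, of any differential order, is the sum of
a constant, a linear combination of the densities in (\ref{cl}), and a total
divergence.
\end{cor}

\begin{pf}
If $\rho$ is conserved, then $\langle\rho\rangle$ is an analytic first integral
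on $H^s$ for large $s$. So $\langle\rho\rangle=\Phi(\Theta)$. By subtracting a
constant and classical densities from $\rho$, we remove the constant and linear
terms of $\Phi$.

Suppose that $\Phi\ne0$. The lowest part $f$ of $\langle\rho\rangle$ is then
nonzero, and each of its monomials has a proper nonconstant divisor of zero
momentum. On the other hand, $\rho$ is local, so the symmetrized coefficients
of $f$ are polynomials on the lattices $\sum\pm k_i=0$. These polynomials would
be supported on finitely many sublattices of lower rank, so they vanish. This
is a contradiction.

Thus $\langle\rho\rangle=0$ for all small periodic fields. The variational
derivative of $\rho$ therefore vanishes, and $\rho$ is a total divergence
\cite{O}. \qed
\end{pf}

To conclude, the nonintegrability expected in \cite{SLGR} holds in a precise
form, in (2+1) and in all higher dimensions. The energy, the momentum and the
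total spin generate all analytic first integrals near the ground state. In
particular, no Lax pair can supply a new spectral invariant that is analytic
there. The hypothesis $d\ge2$ is necessary, since the chain has infinitely many
further integrals. The formal integral $W$ shows that some regularity
hypothesis is necessary as well. Our argument does not cover tori of other
shapes, meromorphic integrals, or integrals defined only on fields with faster
than polynomial Fourier decay. These cases would be interesting to settle.

\end{document}
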